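\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fp}{\mathcal F_\varphi}
\newcommand{\Fm}{\mathcal F_\mu}
\newcommand{\HH}{\mathcal H}
\newcommand{\kl}{\Bbbk_\lambda}
\newcommand{\kol}{\mathbf k_\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Riesz bases for arbitrary radial weights]
{Riesz bases of reproducing kernels in Fock type spaces with arbitrary
radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all radial Fock type spaces that have a Riesz basis of
normalized reproducing kernels, with no regularity assumption on the
weight. In one variable, such a basis exists exactly when the space has
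an equivalent norm carried by concentric circles, boundedly many in each
dyadic annulus. This property is tested by one explicit integral. In two
or more variables, such a basis never exists.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\mu$ be a rotation invariant positive measure on $\CC$ with finite
moments and unbounded support, and let
$$
\Fm=\Bigl\{f\in\Hol(\CC):\ \|f\|^2=\int_\CC|f|^2\,d\mu<\infty\Bigr\}.
$$
The main example is $d\mu=e^{-2\varphi}dm$, where
$\varphi(z)=\varphi(|z|)$ and $m$ is the area measure. In this case we
write $\Fp$.

Denote by $\kol$ the reproducing kernel at $\lambda$, and put
$\kl=\kol/\|\kol\|$. A complete system $\{\kl\}_{\lambda\in\Lambda}$ is a
Riesz basis with bounds $A,B>0$ if all finite sums satisfy
$$
A\sum|a_\lambda|^2\le\Bigl\|\sum a_\lambda\kl\Bigr\|^2
\le B\sum|a_\lambda|^2 .
$$
In terms of interpolation, this means that
$f\mapsto\{f(\lambda)/\|\kol\|\}$ is an isomorphism onto
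$\ell^2(\Lambda)$. In particular, the property survives an equivalent
renorming, and it implies that
\begin{equation}\label{frame}
A\|f\|^2\le\int|f|^2\,d\nu_\Lambda\le B\|f\|^2,\qquad
\nu_\Lambda=\sum_{\lambda\in\Lambda}\|\kol\|^{-2}\delta_\lambda .
\end{equation}

Borichev and Lyubarskii \cite{BL} asked {\em which radial weights give
spaces with such a basis}. There is none for $\varphi(r)=r^2$, by Seip
\cite{S}, nor for regular weights of faster growth \cite{BDK}. It was
shown in \cite{BL} that bases exist for $\varphi(r)=(\log^+r)^\beta$,
$1<\beta\le2$, and do not exist for regular subharmonic weights between
$(\log r)^2$ and $r^2$.

Baranov, Belov and Borichev \cite{BBB} extended both statements to
classes of weights for which $(\varphi(e^t))''$ is monotone. They also
constructed a space that has a basis but is not a de Branges space. Isaev
and Yulmukhametov found arbitrarily slowly growing weights without bases
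\cite{IY17}. They gave necessary conditions and, separately, sufficient
conditions in terms of $\|z^n\|$ \cite{IY20,IY21,IY22}, and a criterion
for regular weights \cite{IY23}. For regular weights of slow growth the
bases themselves are described in \cite{BDHK,KO}. As far as we know, no
criterion was available for general radial weights.

We prove that {\em $\Fm$ has a Riesz basis of normalized reproducing
kernels if and only if}
\begin{equation}\label{crit}
\sup_{R>0}\ \int_{R\le|z|\le2R}\
\max_{n\ge0}\frac{|z|^{2n}}{\|z^n\|^2}\ d\mu(z)<\infty .
\end{equation}
Roughly, the integral counts the circles needed to reproduce the part of
the norm that comes from the annulus. For subharmonic $\varphi$, smooth
or not, \eqref{crit} says that $\Delta\varphi$ has uniformly bounded mass
on dyadic annuli. This contains the dichotomy of \cite{BL}. For weights
that are only nondecreasing, $(\log r)^2$ is no longer the threshold:
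bases occur at every power rate of growth.

We also settle the question in $\CC^d$, $d\ge2$: {\em no radial space has
such a basis, however slowly the weight grows}. For weights, radial or
not, whose complex Hessian is comparable to the identity, the absence of
bases is due to Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero
\cite{GHOR}. Nonradial weights are not considered here.

The results are stated in Section 2. Section 3 proves necessity. We do
not estimate kernels or study the geometry of $\Lambda$; instead we
follow the Taylor sections of the generating function. In Section 4 we
construct bases from points equidistributed on circles. Such
configurations appear in the example of \cite[Section 4]{BBB}, and we use
Lagrange interpolation as in \cite{BL}. Section 5 derives \eqref{crit}
and its consequences. Section 6 treats several variables. As in
\cite{GHOR}, we deform a hypothetical basis until it violates a dimension
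count; our deformation is a shift of the degree.

\section{Formulation of the results}

We write $a\prec b$ if $a\le Cb$ with $C$ independent of the variables
involved, and $a\asymp b$ if $a\prec b\prec a$.

We work in a wider class of spaces. Let $u=\{u(n)\}_{n\ge0}$ be a real
sequence with $u(n)/n\to\infty$, and let $\sigma$ be the normalized
surface measure on the unit sphere of $\CC^d$. The space $\HH_u(\CC^d)$
consists of the entire functions $f=\sum f_n$, with $f_n$ homogeneous of
degree $n$, such that
$$
\|f\|^2=\sum_{n\ge0}e^{2u(n)}\|f_n\|^2_{L^2(\sigma)}<\infty .
$$
Its reproducing kernel is
\begin{equation}\label{ker}
\kol(z)=\sum_{n\ge0}D_ne^{-2u(n)}\langle z,\lambda\rangle^n,\qquad
D_n=\binom{n+d-1}{d-1}.
\end{equation}
A bounded change of $u$ is an equivalent renorming. We abbreviate
$\HH_u=\HH_u(\CC)$. Then $\Fm=\HH_u$ with
$e^{2u(n)}=\int|z|^{2n}d\mu$, and this $u$ is convex. The same holds for
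unitarily invariant measures on $\CC^d$.

An increasing real sequence is called {\em sparse} if the number of its
terms in $[t,t+1]$ is bounded uniformly in $t$. A {\em polygon} is a
continuous function $v$ on $[0,\infty)$ which is affine on the intervals
$[n_k,n_{k+1}]$, where $0=n_0<n_1<\dots$ are integers, with slopes
$s_0<s_1<\dots$. We put $L_k=n_{k+1}-n_k$, and call $v$ sparse if
$\{s_k\}$ is sparse.

\subsection*{Part A} We begin with necessary conditions. For $d=1$ the
first lemma is due to Isaev and Yulmukhametov \cite{IY20}.

\begin{lem}\label{lconv}
If $\{\kl\}_{\lambda\in\Lambda}$ is a Riesz basis in $\HH_u(\CC^d)$ with
bounds $A,B$, then
$$
Ae^{2u(n)}\le\int|z|^{2n}\,d\nu_\Lambda\le Be^{2u(n)},\qquad n\ge0.
$$
In particular, $u$ differs from a convex sequence by a bounded one.
\end{lem}

\begin{lem}\label{lchord}
Let $u$ be convex and $h>0$. There are integers
$0=N_0<l_0<N_1<l_1<\dots$ and real numbers $\tau_0<\tau_1<\dots$ with the
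following two properties. First,
\begin{equation}\label{well}
\begin{aligned}
u(l_i)-u(N_i)&\le\tau_i(l_i-N_i)-h,\\
u(N_{i+1})-u(l_i)&\ge\tau_i(N_{i+1}-l_i)+h .
\end{aligned}
\end{equation}
Second, if $\{\tau_i\}$ is sparse, then $u(n)=v(n)+O(1)$ for a sparse
polygon $v$.
\end{lem}

\begin{lem}\label{lloc}
In the setting of Lemma~{\rm\ref{lchord}}, put $\rho_i=e^{\tau_i}$. Let
$\nu$ be a positive measure on $\CC$ such that
$\|f\|_{L^2(\nu)}\le\kappa\|f\|$, $f\in\HH_u$, and put
$\eta=\kappa e^{-h}$. If $P$ is a polynomial of degree at most $N_i$, and
$T\in\HH_u$ vanishes at $0$ to order at least $N_{i+1}$, then
$$
\int_{|z|\ge\rho_i}|P|^2d\nu\le\eta^2\|P\|^2,\qquad
\int_{|z|\le\rho_i}|T|^2d\nu\le\eta^2\|T\|^2 .
$$
\end{lem}

\begin{thm}\label{tA}
If $\HH_u$ has a Riesz basis of normalized reproducing kernels, then
$u(n)=v(n)+O(1)$ for some sparse polygon $v$.
\end{thm}

\subsection*{Part B} Now we start from a sparse polygon and construct a
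basis.

\begin{lem}\label{lmerge}
Every sparse polygon differs by a bounded function from a polygon $v$
such that, for some integer $K\ge1$ and $c=1/K$,
\begin{equation}\label{gap}
\min(L_k,L_{k+1})(s_{k+1}-s_k)\ge c,\qquad s_{k+K}-s_k\ge c,\qquad k\ge0.
\end{equation}
\end{lem}

Fix such a $v$ and set
$$
\eps=\frac c{4K},\qquad t_k=s_k-\frac\eps{L_k},\qquad r_k=e^{t_k},\qquad
b_k=e^{v(n_k)}r_k^{-n_k}.
$$
Choose any points $z_k$ with $|z_k|=r_k$, and let
$$
\Lambda_k=\{z:z^{L_k}=z_k^{L_k}\},\qquad
\Lambda=\bigcup_{k\ge0}\Lambda_k .
$$
By $M(f,r)$ we denote the quadratic mean of $f$ on the circle $|z|=r$.

\begin{lem}\label{lnorm}
In the space $\HH_v$ we have
\begin{itemize}
\item[(a)] $\|f\|^2\asymp\sum_kb_k^2M(f,r_k)^2$ for entire $f$,
\item[(b)] $\|\kol\|^2\asymp L_k/b_k^2$ for $\lambda\in\Lambda_k$,
\item[(c)] $\int|f|^2d\nu_\Lambda\prec\|f\|^2$.
\end{itemize}
\end{lem}

\begin{lem}\label{lprod}
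The products $E_j(z)=\prod_{k\ne j}\bigl(1-(z/z_k)^{L_k}\bigr)$ are
entire functions, and
$$
|E_j(z)|\asymp|z|^{n_j}e^{\eps j-v(n_j)},\qquad
t_j\le\log|z|\le s_j,\quad j\ge0 .
$$
\end{lem}

\begin{thm}\label{tB}
The system $\{\kl\}_{\lambda\in\Lambda}$ is a Riesz basis in $\HH_v$.
\end{thm}

\subsection*{Part C} Parts A and B lead to the main result.

\begin{thm}\label{tC}
The following are equivalent.
\begin{itemize}
\item[(i)] $\HH_u$ has a Riesz basis of normalized reproducing kernels.
\item[(ii)] $u(n)=v(n)+O(1)$ for a sparse polygon $v$.
\item[(iii)] $\|f\|^2\asymp\sum_{k\ge0}c_kM(f,r_k)^2$, $f\in\HH_u$, for
some $c_k>0$ and some radii $r_k$ such that $\{\log r_k\}$ is sparse.
\end{itemize}
If $\HH_u=\Fm$, they are also equivalent to \eqref{crit}.
\end{thm}

In the corollaries we keep the assumption that $\Fp$ contains all
polynomials.

\begin{cor}\label{csub}
Let $\varphi$ be radial and subharmonic. Then $\Fp$ has a Riesz basis of
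normalized reproducing kernels if and only if
$$
\sup_{R>0}\Delta\varphi\bigl(\{R<|z|\le2R\}\bigr)<\infty .
$$
\end{cor}

\begin{cor}\label{cinc}
{\rm(a)} If $\varphi(r)$ is nondecreasing and
$\log\varphi(r)/\log r\to\infty$, then $\Fp$ has no Riesz basis of
normalized reproducing kernels.

{\rm(b)} For all $a>0$ and $0<\delta<1$ there is a nondecreasing
$\varphi$ with $(1-\delta)r^a\le\varphi(r)\le r^a$, $r\ge1$, for which
$\Fp$ has such a basis.
\end{cor}

\subsection*{Part D} In several variables we need a lemma on matrices.
All matrix norms are operator norms.

\begin{lem}\label{lschur}
Let $\{\zeta_\lambda\}$ be a finite family of unit vectors in $\CC^d$,
let $S_{\lambda\lambda'}=1-|\langle\zeta_\lambda,\zeta_{\lambda'}\rangle|^2$,
and let $0<\delta<d^{-2}$, $J\in\mathbb N$. Suppose that the matrices $X$
and $Y$ vanish wherever $S_{\lambda\lambda'}>\delta$, and that
$Y_{\lambda\lambda'}=(1-S_{\lambda\lambda'})^JX_{\lambda\lambda'}$. Then
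$$
\|X-Y\|\le\bigl((1-d^2\delta)^{-J}-1\bigr)\|Y\| .
$$
\end{lem}

\begin{thm}\label{tD}
If $d\ge2$, then no space $\HH_u(\CC^d)$ has a Riesz basis of normalized
reproducing kernels.
\end{thm}

\section{Proofs. Part A.}

\begin{proof}[Proof of Lemma~\rm\ref{lconv}]
Sum \eqref{frame} over an orthonormal basis of the homogeneous
polynomials of degree $n$. This basis has $D_n$ elements, and by
\eqref{ker} their squared moduli add up to $D_ne^{-2u(n)}|z|^{2n}$. This
gives the inequalities. The moments of $\nu_\Lambda$ are logarithmically
convex by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\rm\ref{lchord}]
Put $n_0=0$. Let $n_{k+1}$ be the largest integer $n>n_k$ such that the
chord of $u$ over $[n_k,n]$ exceeds $u$ by at most $h$ at all integers of
this interval. It exists, because $n=n_k+1$ qualifies, while the excess
at the point $n_k+1$ tends to infinity with $n$. These chords form a
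convex function $v$ with $u(n)\le v(n)\le u(n)+h$.

By maximality, the chord over $[n_k,n_{k+2}]$ exceeds $u$ by more than
$h$ at some interior integer. In particular, the slopes $s_k$ of $v$
increase strictly, so $v$ is a polygon. Let $N_i=n_{2i}$, let $\tau_i$ be
the slope of the chord over $[N_i,N_{i+1}]$, and let $l_i$ be an integer
where its excess is greater than $h$. This gives \eqref{well}. Since
$s_{2i}<\tau_i<s_{2i+1}$, the sequence $\{s_k\}$ is sparse whenever
$\{\tau_i\}$ is.
\end{proof}

\begin{proof}[Proof of Lemma~\rm\ref{lloc}]
Let $a=l_i-N_i$ and $b=N_{i+1}-l_i$. By convexity and \eqref{well},
\begin{align*}
u(n+a)-u(n)&\le\tau_ia-h,\qquad n\le N_i,\\
u(n)-u(n-b)&\ge\tau_ib+h,\qquad n\ge N_{i+1}.
\end{align*}
Hence $\|(z/\rho_i)^aP\|\le e^{-h}\|P\|$ and
$\|(\rho_i/z)^bT\|\le e^{-h}\|T\|$. Apply the assumption on $\nu$ to
these two functions. In modulus they dominate $P$ on $|z|\ge\rho_i$ and
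$T$ on $|z|\le\rho_i$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{tA}]
By Lemma~\ref{lconv} we may assume that $u$ is convex. Let
$\{\kl\}_{\lambda\in\Lambda}$ be the basis, and write $\|\cdot\|_*$ for
the norm of $L^2(\nu_\Lambda)$. Fix $\kappa\ge1$ such that
$$
\kappa^{-1}\|f\|\le\|f\|_*\le\kappa\|f\|,\qquad f\in\HH_u .
$$
We use Lemmas~\ref{lchord} and \ref{lloc} with $\nu=\nu_\Lambda$ and
$e^h=6\kappa^4$, so that $\eta=1/(6\kappa^3)$.

Fix $\lambda_0\in\Lambda$ and a nonzero $g=\sum g_nz^n\in\HH_u$ vanishing
on $\Lambda\setminus\{\lambda_0\}$. The function
$E=(z-\lambda_0)g=\sum a_nz^n$ vanishes on $\Lambda$, and so is not a
polynomial. Write
$$
E=P_i+zT_i,\qquad P_i=\sum_{n\le N_i}a_nz^n,\qquad
T_i=\sum_{n\ge N_i}a_{n+1}z^n .
$$
Since $a_{n+1}=g_n-\lambda_0g_{n+1}$ and $u$ is eventually increasing,
$T_i\in\HH_u$. The numbers $x_i=\|P_i\|$ do not decrease, the numbers
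$y_i=\|T_i\|>0$ do not increase, and
\begin{equation}\label{PT}
|P_i(\lambda)|=|\lambda|\,|T_i(\lambda)|,\qquad\lambda\in\Lambda .
\end{equation}

Split $\Lambda$ along the circle $|z|=\rho_i$. Using Lemma~\ref{lloc} on
one part and \eqref{PT} on the other, we get
\begin{gather*}
\kappa^{-1}x_i\le\|P_i\|_*\le\eta x_i+\kappa\rho_iy_i,\\
\kappa^{-1}y_{i+1}\le\|T_{i+1}\|_*
\le\eta y_{i+1}+\kappa\rho_i^{-1}x_{i+1}.
\end{gather*}
As $\eta\le1/(2\kappa)$, it follows that
\begin{equation}\label{xy}
x_i\le2\kappa^2\rho_iy_i,\qquad \rho_iy_{i+1}\le2\kappa^2x_{i+1}.
\end{equation}
In particular, $x_i>0$ for $i\ge1$.

Next we show that $x_i$ grows geometrically. For $|\lambda|\le\rho_i$ use
$|P_{i+1}|\le\rho_i|T_{i+1}|$, and for $|\lambda|>\rho_i$ use
$|P_{i+1}|\le|P_i|+|P_{i+1}-P_i|$. Lemma~\ref{lloc} and the orthogonality
of the monomials give
$$
\kappa^{-1}x_{i+1}\le\|P_{i+1}\|_*
\le\eta\rho_iy_{i+1}+\eta x_i+\kappa(x_{i+1}^2-x_i^2)^{1/2}.
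$$
By \eqref{xy}, the first two terms on the right add up to at most
$3\kappa^2\eta x_{i+1}=x_{i+1}/(2\kappa)$. Therefore
\begin{equation}\label{grow}
x_i\le qx_{i+1},\qquad q=\Bigl(1-\frac1{4\kappa^4}\Bigr)^{1/2}<1 .
\end{equation}

Finally, let $i<j$ and $\tau_j\le\tau_i+1$. By \eqref{xy} and
\eqref{grow},
$$
x_j\le2\kappa^2\rho_jy_j\le2e\kappa^2\rho_iy_{i+1}
\le4e\kappa^4x_{i+1}\le4e\kappa^4q^{j-i-1}x_j .
$$
Thus $j-i$ is bounded in terms of $\kappa$. So $\{\tau_i\}$ is sparse,
and Lemma~\ref{lchord} completes the proof.
\end{proof}

\section{Proofs. Part B.}

\begin{proof}[Proof of Lemma~\rm\ref{lmerge}]
Suppose that each closed unit interval contains at most $K$ slopes. Cut
the sequence of slopes into clusters at all gaps larger than $c=1/K$.
Each cluster has at most $K$ members.

If two adjacent sides violate the first inequality in \eqref{gap}, they
belong to the same cluster. Replace them by one chord. This raises the
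function, on these two sides only, by at most
$$
\frac{L_kL_{k+1}}{L_k+L_{k+1}}(s_{k+1}-s_k)<c .
$$
The new slope lies between the old ones, so the gaps between clusters do
not shrink. After fewer than $K$ such steps in each cluster the first
inequality holds everywhere, and the function has changed by at most $1$.
The second inequality holds because $K+1$ consecutive slopes cannot lie
in one cluster.
\end{proof}

We record how the circles are spaced. By \eqref{gap},
$\eps/L_k\le(s_k-s_{k-1})/4$ for $k\ge1$. Hence $t_0<s_0<t_1<s_1<\dots$,
and $|t-t_k|\ge|s_j-s_k|/2$ whenever $j\ne k$ and $t\in[t_j,s_j]$. For
such $j,k,t$, the second inequality in \eqref{gap} yields
\begin{equation}\label{sep1}
|t-t_k|\ge2\eps|j-k|-c/2 ,
\end{equation}
and the first one yields $\min(L_j,L_k)|t-t_k|\ge c/2$. Averaging the two
bounds, we obtain
\begin{equation}\label{sep2}
\min(L_j,L_k)\,|t-t_k|\ge\eps|j-k| .
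\end{equation}

\begin{proof}[Proof of Lemma~\rm\ref{lnorm}]
Put $\omega_k(x)=b_kr_k^xe^{-v(x)}$. The concave function $\log\omega_k$
has slope $t_k-s_j$ on $[n_j,n_{j+1}]$, and attains its maximum $0$ at
$n_k$. For $j=k$ the slope is $-\eps/L_k$. For $j\ne k$ its modulus is at
least $\eps/\min(L_j,L_k)$, by \eqref{sep2}. Consequently,
\begin{align*}
\omega_k(n)&\ge e^{-\eps},&& n_k\le n\le n_{k+1},\\
\omega_k(n)&\le e^{-\eps|n-n_k|/L_k},&& n\ge0,\\
\omega_k(n)&\le e^{\eps-\eps|j-k|},&& n_j\le n\le n_{j+1}.
\end{align*}
The first and third bounds give
$\sum_k\omega_k(n)^2\asymp\sum_k\omega_k(n)\asymp1$, and (a) follows.
The first and second give
$b_k^2\|\kol\|^2=\sum_n\omega_k(n)^2\asymp L_k$ for
$\lambda\in\Lambda_k$, which is (b).

By the second bound, the sums of $\omega_k$ over the residue classes
modulo $L_k$ are uniformly bounded. Let $f=\sum a_ne^{-v(n)}z^n$. The
discrete Parseval identity and the Cauchy--Schwarz inequality give
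$$
\frac{b_k^2}{L_k}\sum_{\lambda\in\Lambda_k}|f(\lambda)|^2
\le\sum_{p=0}^{L_k-1}\Bigl(\sum_{n\equiv p\ (L_k)}|a_n|\omega_k(n)\Bigr)^2
\prec\sum_n|a_n|^2\omega_k(n).
$$
Summing over $k$ and using (b), we get (c).
\end{proof}

\begin{proof}[Proof of Lemma~\rm\ref{lprod}]
The products converge locally uniformly by \eqref{sep1}. Let
$t_j\le\log|z|\le s_j$. By \eqref{sep2}, the ratio of $|E_j(z)|$ to
$\prod_{k<j}(|z|/r_k)^{L_k}$ lies between
$\prod_{l\ge1}(1-e^{-\eps l})^2$ and $\prod_{l\ge1}(1+e^{-\eps l})^2$.
It remains to note that $\sum_{k<j}L_k=n_j$ and
$\sum_{k<j}L_kt_k=v(n_j)-v(0)-\eps j$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{tB}]
The restriction map $\HH_v\to L^2(\nu_\Lambda)$ is bounded by
Lemma~\ref{lnorm}(c). We check that it is bijective.

Let $f\in\HH_v$ vanish on $\Lambda$, and let
$E=\prod_k(1-(z/z_k)^{L_k})$. Then $f/E$ is entire. On the circle
$|z|=e^{s_j}$ we have $|E|\ge(e^\eps-1)|E_j|$, while
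$$
M(f,e^{s_j})\le\|f\|\max_ne^{ns_j-v(n)}=\|f\|\,e^{n_js_j-v(n_j)} .
$$
By Lemma~\ref{lprod}, $M(f/E,e^{s_j})\prec e^{-\eps j}\|f\|\to0$. Hence
$f=0$.

Now take finitely supported data $y=\{y_\lambda\}$, and put
$$
\xi_k^2=\frac{b_k^2}{L_k}\sum_{\lambda\in\Lambda_k}|y_\lambda|^2 .
$$
By Lemma~\ref{lnorm}(b), $\sum\xi_k^2\asymp\|y\|^2_{L^2(\nu_\Lambda)}$.
Let $Q_k$ be the polynomial of degree less than $L_k$ such that
$Q_kE_k=y$ on $\Lambda_k$. Then $f=\sum_kQ_kE_k$ equals $y$ on $\Lambda$.
On the circle $|z|=r_k$ we have $|E_k|\asymp e^{\eps k}/b_k$. So the
discrete Parseval identity gives $M(Q_k,r_k)\asymp e^{-\eps k}\xi_k$, and
therefore
$$
M(Q_k,r_j)\prec e^{-\eps k}\xi_k\max(1,r_j/r_k)^{L_k-1}.
$$
For $|z|=r_j$, $j\ne k$, Lemma~\ref{lprod} and \eqref{sep2} give
$$
|E_k(z)|=|E_j(z)|\,\frac{|1-(z/z_j)^{L_j}|}{|1-(z/z_k)^{L_k}|}
\prec\frac{e^{\eps j}}{b_j}\max(1,r_j/r_k)^{-L_k}.
$$
Using \eqref{sep1} when $j>k$, we conclude that for all $j$ and $k$
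$$
b_jM(Q_kE_k,r_j)\prec e^{\eps(j-k)}\min(1,r_k/r_j)\,\xi_k
\prec e^{-\eps|j-k|}\xi_k .
$$
By Lemma~\ref{lnorm}(a) and Young's inequality,
$$
\|f\|^2\prec\sum_j\Bigl(\sum_ke^{-\eps|j-k|}\xi_k\Bigr)^2
\prec\sum_k\xi_k^2 .
$$
Thus $y\mapsto f$ extends to a bounded right inverse of the restriction
map.
\end{proof}

\section{Proofs. Part C.}

\begin{proof}[Proof of Theorem~\rm\ref{tC}]
Theorem~\ref{tA} shows that (i) implies (ii). Lemma~\ref{lmerge},
Theorem~\ref{tB}, Lemma~\ref{lnorm}(a) and \eqref{sep1} show that (ii)
implies (i) and (iii).

Let $\HH_u=\Fm$, and assume (ii). Put $s_{-1}=-\infty$. On the set
$s_{k-1}\le\log|z|\le s_k$ the maximum of $|z|^ne^{-v(n)}$ is attained at
$n=n_k$. So the integrand in \eqref{crit} is comparable there to
$|z|^{2n_k}/\|z^{n_k}\|^2$, whose integral over the whole plane is $1$.
A dyadic annulus meets boundedly many of these sets, and \eqref{crit}
follows.

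Conversely, assume \eqref{crit}. Apply Lemmas~\ref{lchord} and \ref{lloc}
with $\nu=\mu$ and $h=\kappa=1$ to the monomial $z^{N_i}$. We get
$$
\int_{\rho_{i-1}<|z|<\rho_i}\frac{|z|^{2N_i}}{\|z^{N_i}\|^2}\,d\mu
\ge1-2e^{-2}>\frac12,\qquad i\ge1 .
$$
These annuli are disjoint, so \eqref{crit} forces $\{\tau_i\}$ to be
sparse. Hence (ii) holds.

Finally, assume (iii). The sum in (iii) is the squared norm of a space
$\mathcal F_{\tilde\mu}=\HH_{\tilde u}$, where $\tilde\mu$ is carried by
the circles $|z|=r_k$ and $\tilde u=u+O(1)$. Since
$c_kr_k^{2n}\le e^{2\tilde u(n)}$, each circle contributes at most $1$ to
the integral in \eqref{crit} for $\tilde\mu$. By the previous paragraph,
(ii) holds for $\tilde u$, and hence for $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\rm\ref{csub}]
The function $\psi(t)=\varphi(e^t)$ is convex and nondecreasing. All
derivatives below are right derivatives. We have
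$2\pi\psi'(t)=\Delta\varphi(\{|z|\le e^t\})$, so the condition of the
corollary means that $\psi'(t+1)-\psi'(t)$ is bounded. Put
$$
g_n(t)=(n+1)t-\psi(t),\qquad
q_n=e^{2g_n}\Big/\int_{\mathbb R}e^{2g_n}\,dt .
$$
Then \eqref{crit} says that the integrals of $\max_nq_n$ over unit
intervals are bounded.

Suppose that $\psi'(t+1)-\psi'(t)\le C$ for all $t$. Then $g_n'\ge-C$,
and so $g_n\ge\max g_n-C$, on the open unit interval to the right of a
maximum point of $g_n$. Hence $q_n\le e^{2C}$, and \eqref{crit} holds.

Suppose now that these increments are unbounded, and let $N\ge2$ be an
integer. Some unit interval carries an increment of at least $3N^2$, so
$\psi'(x+1/N)-\psi'(x)\ge3N$ for some $x$. Let $t=x+\delta$ with
$1/N\le\delta\le1$. Choose an integer $n$ such that
$$
1/\delta\le\psi'(t)-(n+1)\le2/\delta .
$$
Then $n+1-\psi'(x)\ge3N-2/\delta\ge1/\delta$. Thus $n\ge0$,
$g_n'(x)\ge1/\delta$, and $-2/\delta\le g_n'(t)\le-1/\delta$. By
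concavity, $g_n\le g_n(t)+2$ on $[x,t]$, and $g_n$ decreases at rate at
least $1/\delta$ as we move away from this interval on either side.
Therefore $\int e^{2g_n}\le2e^4\delta\,e^{2g_n(t)}$, and
$$
\int_{x+1/N}^{x+1}\max_nq_n(t)\,dt\ge\frac{\log N}{2e^4}.
$$
So \eqref{crit} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\rm\ref{cinc}]
Consider the positive measure $d\beta=-d(e^{-2\varphi})$ on $(0,\infty)$.
As in \cite[Section 5]{BBB}, integration by parts gives
\begin{equation}\label{parts}
e^{2u(n)}=\frac\pi{n+1}\int r^{2n+2}\,d\beta(r),
\end{equation}
so the sequence $2u(n)+\log(n+1)$ is convex.

(a) Suppose that $u=v+O(1)$ with a sparse polygon $v$. Then on each
$[n_k,n_{k+1}]$ the sequence $\log(n+1)$ differs from a convex one by
$O(1)$, uniformly in $k$. At $p=\lfloor(n_k+n_{k+1})/2\rfloor$ this gives
$$
\log\frac{n_{k+1}+1}2\le\log(p+1)
\le\frac{\log(n_k+1)+\log(n_{k+1}+1)}2+O(1).
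$$
Hence $\log n_{k+1}\prec k+1$. On the other hand, $s_k$ grows at least
linearly. It follows that $u(n)\ge\gamma n\log n-O(n)$ for some
$\gamma>0$. But for every $a>0$ we have $\varphi(r)\ge r^a$ for large
$r$, so $u(n)\le a^{-1}n\log n+O(n)$ by Stirling's formula. This is a
contradiction for $a>1/\gamma$.

(b) Take $b>1$ with $b^{-a}\ge1-\delta$. Let $\varphi=1$ on $[0,1)$ and
$\varphi=b^{ak}$ on $[b^k,b^{k+1})$, $k\ge0$. Put $r_k=b^{k+1}$ and
$A_k(n)=\exp(-2b^{ak})\,r_k^{2n+2}$. By \eqref{parts},
$\|z^n\|^2\asymp(n+1)^{-1}\sum_kA_k(n)$. There are $C_2>C_1>0$ such that,
for large $n$, the ratio
$$
A_{k+1}(n)/A_k(n)=b^{2n+2}\exp\bigl(-2(b^a-1)b^{ak}\bigr)
$$
is at least $2b^a$ when $b^{ak}\le C_1n$, and at most $1/2$ when
$b^{ak}\ge C_2n$. So both $\sum_kA_k(n)$ and $\sum_kb^{-ak}A_k(n)$ are
comparable to their parts over $C_1n<b^{ak}\le b^aC_2n$. Thus
$\|z^n\|^2\asymp\sum_kb^{-ak}A_k(n)$. This is condition (iii) of
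Theorem~\ref{tC}, with $c_k=b^{-ak}A_k(0)$.
\end{proof}

\section{Proofs. Part D.}

We write $\circ$ for the entrywise product of matrices.

\begin{proof}[Proof of Lemma~\rm\ref{lschur}]
Let $\Pi_\lambda$ be the orthogonal projection onto $\CC\zeta_\lambda$.
The squared Hilbert--Schmidt norm of $\Pi_\lambda-\Pi_{\lambda'}$ is
$2S_{\lambda\lambda'}$. The Hermitian $d\times d$ matrices form a real
Euclidean space of dimension $d^2$. Hence there are real numbers
$x_l(\lambda)$ such that
$$
S_{\lambda\lambda'}=\sum_{l=1}^{d^2}\bigl(x_l(\lambda)-x_l(\lambda')\bigr)^2 .
$$
Let $T$ be any matrix vanishing wherever $S_{\lambda\lambda'}>\delta$.
For unit vectors $a,b$, the function
$$
F_l(t)=\sum_{\lambda,\lambda'}e^{it(x_l(\lambda)-x_l(\lambda'))}
T_{\lambda\lambda'}\,a_{\lambda'}\overline{b_\lambda}
$$
has exponential type at most $\sqrt\delta$ and is bounded by $\|T\|$ on
$\mathbb R$. By Bernstein's inequality, $|F_l''(0)|\le\delta\|T\|$.
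Summing over $l$, we get $\|S\circ T\|\le d^2\delta\|T\|$. This estimate
can be iterated, since $S\circ T$ vanishes wherever $T$ does. Now expand
$X_{\lambda\lambda'}=(1-S_{\lambda\lambda'})^{-J}Y_{\lambda\lambda'}$ in
powers of $S_{\lambda\lambda'}$ where $S_{\lambda\lambda'}\le\delta$. The
coefficients are positive, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{tD}]
Suppose that $\{\kl\}_{\lambda\in\Lambda}$ is a Riesz basis. By
Lemma~\ref{lconv} we may assume that $u$ is convex. Let $A,B$ be the
bounds of the basis, and set
$$
p_\lambda(n)=\frac{D_ne^{-2u(n)}|\lambda|^{2n}}{\|\kol\|^2},\qquad
V(N)=\sum_{n\le N}D_n .
$$
By \eqref{ker} and Lemma~\ref{lconv},
\begin{equation}\label{stoch}
\sum_np_\lambda(n)=1,\qquad\sum_{\lambda\in\Lambda}p_\lambda(n)\le BD_n .
\end{equation}

{\em Choice of a ball.} The differences $u'(n)=u(n+1)-u(n)$ are
nondecreasing and tend to infinity. Since $\sum j^{-3/2}<\infty$, there
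are infinitely many $j$ such that
$$
u'\bigl((j+1)^3\bigr)-u'(j^3)\ge2j^{-3/2}.
$$
From now on $j\to\infty$ through these values. Put
\begin{gather*}
\Gamma=\bigl\{\lambda\in\Lambda:|\lambda|\le\exp(u'(j^3)+j^{-3/2})\bigr\},\\
N_-=j^3-j^2,\qquad N_+=j^3+5j^2 .
\end{gather*}
When $n$ increases by one, $p_\lambda(n)/D_n$ is multiplied by
$|\lambda|^2e^{-2u'(n)}$. This factor is at least $\exp(2j^{-3/2})$ if
$\lambda\notin\Gamma$ and $n\le j^3$. It is at most $\exp(-2j^{-3/2})$ if
$\lambda\in\Gamma$ and $n\ge(j+1)^3$. Since $N_+\ge(j+1)^3+j^2$ for
$j\ge4$, we get from \eqref{stoch}
\begin{gather}
\sum_{\lambda\notin\Gamma}\sum_{n\le N_-}p_\lambda(n)
\le Be^{-2\sqrt j}\,V(N_-)=o(1),\label{low}\\
\sum_{\lambda\in\Gamma}\sum_{n>N_+}p_\lambda(n)
\le Be^{-2\sqrt j}\sum_{l\ge1}D_{N_++l}\,e^{-2lj^{-3/2}}=o(1).\label{high}
\end{gather}

A polynomial $f$ of norm one and degree at most $N_-$ satisfies
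$|f(\lambda)|^2/\|\kol\|^2\le\sum_{n\le N_-}p_\lambda(n)$. By
\eqref{frame} and \eqref{low}, it cannot vanish on all of $\Gamma$ when
$j$ is large. This gives the first inequality in
\begin{equation}\label{count}
V(N_-)\le\card\Gamma\prec j^{3d};
\end{equation}
the second follows from \eqref{stoch} and \eqref{high}.

{\em Shift of the degree.} Write $\lambda=|\lambda|\zeta_\lambda$ with
$|\zeta_\lambda|=1$, and let
$Z_{\lambda\lambda'}=\langle\zeta_\lambda,\zeta_{\lambda'}\rangle$ for
$\lambda,\lambda'\in\Gamma$. Each matrix $(Z_{\lambda\lambda'}^n)$ is
positive semidefinite, with unit diagonal and rank at most $D_n$. By
\eqref{ker}, the Gram matrix of $\{\kl\}_{\lambda\in\Gamma}$ is
$$
G_{\lambda\lambda'}=\sum_{n\ge0}\sqrt{p_\lambda(n)p_{\lambda'}(n)}\,
Z_{\lambda\lambda'}^n,\qquad AI\le G\le BI .
$$
Put $J=7j^2$ and $N_*=\lceil j^{7/3}\rceil$, so that $N_*\ge2J$ for large
$j$. Define
\begin{gather*}
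X_{\lambda\lambda'}=\sum_{N_*\le n\le N_+}
\sqrt{p_\lambda(n)p_{\lambda'}(n)}\,Z_{\lambda\lambda'}^{n-J},\qquad
Y_{\lambda\lambda'}=|Z_{\lambda\lambda'}|^{2J}X_{\lambda\lambda'},\\
W_{\lambda\lambda'}=\overline{Z}_{\lambda\lambda'}^{\,J}
\sum_{n\notin[N_*,N_+]}\sqrt{p_\lambda(n)p_{\lambda'}(n)}\,
Z_{\lambda\lambda'}^n .
\end{gather*}
Then $Y+W=(\overline Z_{\lambda\lambda'}^{\,J})\circ G$. By the Schur
product theorem,
\begin{equation}\label{YW}
Y\ge0,\qquad W\ge0,\qquad AI\le Y+W\le BI .
\end{equation}
By \eqref{stoch} and \eqref{high},
\begin{equation}\label{trace}
\tr W\le BV(N_*)+o(1)\prec j^{7d/3}.
\end{equation}
The rank of $X$ is at most $V(N_+-J)$, so \eqref{count} gives
\begin{equation}\label{null}
\dim\ker X\ge V(j^3-j^2)-V(j^3-2j^2)\asymp j^{3d-1}.
\end{equation}

{\em Comparison of $X$ and $Y$.} Let $\delta=j^{-13/6}$. If
$1-|Z_{\lambda\lambda'}|^2>\delta$, then \eqref{stoch} and the
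Cauchy--Schwarz inequality give
$$
|Y_{\lambda\lambda'}|\le|X_{\lambda\lambda'}|
\le(1-\delta)^{(N_*-J)/2}\le\exp(-j^{1/6}/4).
$$
By \eqref{count}, replacing all these entries by zero changes $X$ and $Y$
by $o(1)$ in norm. Lemma~\ref{lschur} applies to the resulting matrices.
Since $J\delta\to0$ and $\|Y\|\le B$, we obtain $\|X-Y\|=o(1)$.

For large $j$ and $a\in\ker X$, \eqref{YW} now yields
$$
\langle Wa,a\rangle\ge\bigl(A-\|X-Y\|\bigr)\|a\|^2\ge\frac A2\|a\|^2 .
$$
As $W\ge0$, it follows that $\tr W\ge\frac A2\dim\ker X$. By
\eqref{trace} and \eqref{null}, $j^{3d-1}\prec j^{7d/3}$. This is false
for $d\ge2$.
\end{proof}

\end{document}
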